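\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gall}{G^{\mathrm{all}}}
\newcommand{\Gfin}{G_{\mathrm{fin}}}
\newcommand{\Gs}{G_{\mathrm{star}}}
\newcommand{\Gc}{G_{\mathrm{clique}}}

\title{A short analysis of the random $k$-matching-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Go through the pairs of an $n$-vertex set in random order, and keep each pair as an edge unless it completes a matching of size $k$. Krivelevich, Kwan, Loh and Sudakov proved that the resulting graph is likely to be one of the two Erd\H os--Gallai extremal graphs when $k=o(n)$ or $n-2k=o(\sqrt n/\log n)$, and that these ranges are essentially optimal. We give short proofs of all of these statements. The result for small $k$ follows from K\H onig's theorem and a count of cycles, and the result for large $k$ follows from the Tutte--Berge formula and a count of trees.
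\end{abstract}

\section{Introduction}

The random graph process of Erd\H os and R\'enyi \cite{ER59} runs through the pairs of an $n$-element vertex set in random order and turns each of them into an edge. Its \emph{random greedy} variant skips every pair that would destroy some prescribed property. This construction goes back to Ruci\'nski and Wormald \cite{RW} and to Erd\H os, Suen and Winkler \cite{ESW}, and it has mainly been studied when a fixed subgraph is forbidden (see for example \cite{Boh,BK}). Constraints that involve the whole graph have been treated one at a time. See \cite{GSST} for planarity, and \cite{KKMS} for a process that keeps the matching number equal to the vertex cover number.

Our subject is the \emph{$k$-matching-free process}, introduced by Krivelevich, Kwan, Loh and Sudakov \cite{KKLS}. A \emph{$k$-matching} is a set of $k$ disjoint edges, and we assume\footnote{For $k=1$ the process accepts nothing, and for $k>n/2$ it accepts everything.} that $2\le k\le n/2$. Starting from the empty graph, we are offered the edges of $K_n$ in uniformly random order. An edge is \emph{rejected} if adding it would create a $k$-matching, and otherwise it is \emph{accepted} and added. The final graph $\Gfin$ is \emph{saturated}: it is not a proper subgraph of any $k$-matching-free graph on the same vertex set.

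Erd\H os and Gallai \cite{EG} showed that the number of edges in a $k$-matching-free graph on $n$ vertices is maximised by one of the following two graphs.
\begin{itemize}
\item $\Gs$, whose edges are all the pairs that meet a fixed set of $k-1$ vertices.
\item $\Gc$, whose edges are all the pairs inside a fixed set of $2k-1$ vertices.
\end{itemize}
The main result of \cite{KKLS} consists of two theorems, which determine when the process finds these graphs. Here ``a.a.s.'' means with probability $1-o(1)$ as $n\to\infty$.

\begin{thm}\label{thm:star}
For $k=o(n)$, a.a.s.\ $\Gfin\cong\Gs$. For $k=\Omega(n)$, we have $\Pr(\Gfin\not\cong\Gs)=\Omega(1)$.
\end{thm}

\begin{thm}\label{thm:clique}
For $n-2k=o(\sqrt n/\log n)$, a.a.s.\ $\Gfin\cong\Gc$. For $n-2k=\omega(\sqrt n/\log n)$, a.a.s.\ $\Gfin\not\cong\Gc$.
\end{thm}

We give simpler proofs of both theorems. The proof of Theorem~\ref{thm:star} in \cite{KKLS} follows alternating paths by means of evolving charges and roots, and bounds the sizes of the resulting components through a series of couplings. We do not follow the evolution at all. We single out a set of ``early'' pairs, and show by K\H onig's theorem that $\Gfin\cong\Gs$ whenever they form a bipartite graph. A first moment calculation shows that they a.a.s.\ form a forest.

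The proof of Theorem~\ref{thm:clique} in \cite{KKLS} adapts work of \L uczak and Ruci\'nski \cite{LR} to show that, at a certain hitting time, a perfect matching survives the deletion of any vertex outside a small ``dangerous'' set. It then estimates the size of this set. We observe instead that the process is sandwiched between two binomial random graphs. One union bound shows that \emph{every} graph in the sandwich has a matching covering all but at most one of its non-isolated vertices, so the process cannot acquire $2k$ such vertices there.

Several ingredients come from \cite{KKLS}. These include the set-up with a fixed $(k-1)$-matching, the use of a matched vertex with two unmatched neighbours, and the use of fresh random edges to finish the clique case. Our early pairs are a variant of the auxiliary graph in \cite[Section~2.3]{KKLS}, and the obstructions in the negative parts (isolated triangles, small independence number and cherries) are the ones identified there. Matchings that cover the non-isolated vertices of a random graph were studied by Bollob\'as and Thomason \cite{BT} and by Bollob\'as and Frieze \cite{BF}. Combining Tutte's theorem with a union bound goes back to Erd\H os and R\'enyi \cite{ER66}, and sandwiching is a standard device for hitting times (see for example \cite{NST,DG}). We assume no result from any of the papers mentioned in this paragraph.

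Sections~\ref{sec:star} and~\ref{sec:not-star} contain the two halves of Theorem~\ref{thm:star}, and Section~\ref{sec:clique} contains the proof of Theorem~\ref{thm:clique}.

\subsection{Notation}

We identify graphs on $V=\{1,\dots,n\}$ with their edge sets. For a vertex set $X$ in a graph $\Gamma$, we write $N_\Gamma(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. Logarithms are natural, and $n$ is taken to be large where necessary.

We run the process in continuous time. Each pair is offered at the points of its own independent Poisson process of rate $1/n$. Repeated offers change nothing, and the first offers come in uniformly random order, so the law of $\Gfin$ is unaffected. In an interval of length $t$, a given pair is offered with probability at most $t/n$, and none of $\ell$ given pairs is offered with probability $e^{-\ell t/n}$.

Let $\Gall(t)$ and $G(t)$ be the graphs of pairs offered and accepted, respectively, by time $t$. Thus $\Gall(t)$ is the binomial random graph $\mathbb G(n,1-e^{-t/n})$. As $G(t)$ only grows,
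\begin{equation}\label{eq:accept}
\text{if $e\in\Gall(t)$ and $G(t)+e$ has no $k$-matching, then $e\in G(t)$.}
\end{equation}
Let $\tau$ be the first time at which $\Gall(t)$ has a $(k-1)$-matching. Nothing is rejected up to that time, so $G(\tau)=\Gall(\tau)$.

Besides the inequalities of Markov and Chebyshev and Cayley's formula for the number of trees, we use four textbook facts.
\begin{itemize}
\item \emph{K\H onig's theorem} (see \cite{LP}). In a bipartite graph, the smallest vertex cover and the largest matching have the same size.
\item \emph{The Tutte--Berge formula} (see \cite{LP}), in this form: if every matching of $\Gamma$ misses at least two vertices, then $\Gamma-S$ has at least $|S|+2$ components for some vertex set $S$.
\item \emph{Harris's inequality} \cite{Har} (see also \cite{BLM}). If $E$ is an increasing event and $E'$ is a decreasing event in finitely many independent real random variables, then $\Pr(E\cap E')\le\Pr(E)\Pr(E')$.
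\item \emph{The connectivity threshold} \cite{ER59}, in this form: $\Gall(2\log n)$ is a.a.s.\ connected.
\end{itemize}

\section{The positive part of Theorem~\ref{thm:star}}\label{sec:star}

Throughout this section $k\le n/10^4$. We prove the quantitative bound
\begin{equation}\label{eq:rate}
\Pr(\Gfin\not\cong\Gs)=O(k/n).
\end{equation}

\subsection{The first \texorpdfstring{$(k-1)$}{(k-1)}-matching}

\begin{lem}\label{lem:tau}
$\Pr(\tau>1)=e^{-\Omega(n)}$.
\end{lem}
\begin{proof}
If $\tau>1$, then the vertices missed by a maximal matching of $\Gall(1)$ include an independent set of size $n-2k$. Such a set exists with probability at most $\binom n{2k}\exp\bigl(-\binom{n-2k}2/n\bigr)=e^{-\Omega(n)}$.
\end{proof}

Fix in advance an ordering of the $(k-1)$-matchings of $K_n$, and let $M$ be the first one that is contained in $G(\tau)$. Let $A$ be its vertex set, let $B=V\setminus A$, and for $v\in A$ let $m_v$ be the partner of $v$ in $M$. Knowing $M$ only makes the other pairs less likely to have been offered.

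\begin{lem}\label{lem:harris}
If $M_0$ is a $(k-1)$-matching and $F$ is a set of pairs that are not edges of $M_0$, then $\Pr(F\subseteq\Gall(1)\mid M=M_0)\le n^{-|F|}$.
\end{lem}
\begin{proof}
Let $x_e$ be the time at which $e$ is first offered. Then $M$ is the $(k-1)$-matching that minimises $\max_{e\in M}x_e$, with ties broken by our ordering. Condition on $(x_e)_{e\in M_0}$. In the remaining variables $x_e$, the event $M=M_0$ is increasing. The event $F\subseteq\Gall(1)$ is decreasing, and it has probability at most $n^{-|F|}$. Apply Harris's inequality and average over $(x_e)_{e\in M_0}$.
\end{proof}

\subsection{Early pairs}

For $v\in A$, let $T_v$ be the least $t$ such that two distinct pairs between $m_v$ and $B$ are offered during $(1,1+t]$. For $v\in B$, let $T_v=0$. Call a pair $uv$ \emph{early} if it meets $A$ and is offered by time $1+T_u+T_v$. Let $H$ be the graph of all early pairs, whether accepted or not. The next lemma is deterministic.

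\begin{lem}\label{lem:konig}
If $\tau\le1$ and $H$ is bipartite, then $\Gfin\cong\Gs$.
\end{lem}
\begin{proof}
The graph $H\cap\Gfin$ is bipartite, contains $M$ and has no $k$-matching. By K\H onig's theorem it has a vertex cover $C$ of size $k-1$, which must consist of one endpoint of each edge of $M$. Since $\Gfin$ is saturated, it is enough to show that $C$ covers all of $\Gfin$.

Suppose not, and let $uv$ be the first accepted edge that avoids $C$. It meets $A$, as otherwise $M+uv$ would be a $k$-matching; say $u\in A$. It is not early, by the choice of $C$, so it is first offered after time $1+T_u+T_v$. Until that moment the current graph is covered by $C$, so every offered pair that meets $C$ is accepted. Now $m_u\in C$ because $u\notin C$. By the definition of $T_u$, it follows that $m_u$ has two neighbours in $B$. If $v\in A$, then the same holds for $m_v$.

If $v\in B$, choose a neighbour $b\in B\setminus\{v\}$ of $m_u$, and replace the edge $um_u$ of $M$ by $uv$ and $m_ub$. If $v\in A$, then $v\ne m_u$ because $v\notin C$. Choose distinct $b,b'\in B$ adjacent to $m_u$ and $m_v$ respectively, and replace $um_u$ and $vm_v$ by $uv$, $m_ub$ and $m_vb'$. Either way we obtain a $k$-matching in $\Gfin$, a contradiction.
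\end{proof}

\subsection{Counting cycles}

\begin{lem}\label{lem:early}
Let $M_0$ be a $(k-1)$-matching, and let $F$ be a set of $j$ pairs that are not edges of $M_0$, with at most two of them at each vertex. Then
\[
\Pr(\tau\le1\text{ and }F\subseteq H\mid M=M_0)\le(11/n)^j.
\]
\end{lem}
\begin{proof}
If $F\subseteq H$, then there is a partition $F=F_1\cup F_2$ such that $F_1\subseteq\Gall(1)$ and
\begin{equation}\label{eq:second}
\text{each $uv\in F_2$ is offered during $(1,1+T_u+T_v]$.}
\end{equation}
Fix a partition, and condition on any history up to time $1$ for which $\tau\le1$ and $M=M_0$. Define $T'_v\ge T_v$ in the same way as $T_v$, but ignoring the pairs in $F$. The variables $T'_v$ depend on disjoint sets of pairs, so they are independent of each other and of the offers of pairs in $F$.

For $v\in A$, the variable $T'_v$ is the second smallest of at least $|B|-2\ge n/2+1$ independent exponential variables of mean $n$. It is therefore a sum of two independent exponential variables of mean at most $2$, which gives $\E T'_v\le5$ and $\E (T'_v)^2\le5^2$. So the conditional probability of \eqref{eq:second} is at most
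\[
\E\prod_{uv\in F_2}\frac{T'_u+T'_v}{n}\le\left(\frac{10}{n}\right)^{|F_2|},
\]
because the product expands into $2^{|F_2|}$ monomials, each of degree at most two in every variable. Multiplying by the bound of Lemma~\ref{lem:harris} for $F_1$ and summing over partitions, we obtain $(1/n+10/n)^j$.
\end{proof}

\begin{lem}\label{lem:forest}
$\Pr(\tau\le1\text{ and $H$ contains a cycle})=O(k/n)$.
\end{lem}
\begin{proof}
Condition on $M$. We count the cycles of $K_n$ that have exactly $j$ edges outside $M$ and no edge inside $B$; necessarily $j\ge2$. Deleting these $j$ edges leaves $j$ pieces, each of them a single vertex or an edge of $M$. The cycle is determined by listing the pieces in order, with the edges of $M$ oriented.

There are at most $4k\le n$ choices for a piece in $A$, and at most $n$ choices for a piece in $B$. No two cyclically consecutive pieces lie in $B$, so at least half of the pieces lie in $A$. Hence there are at most $2^j(4k)^{j/2}n^{j/2}=(4\sqrt{kn})^j$ such cycles. By Lemma~\ref{lem:early}, the probability in question is at most
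\[
\sum_{j\ge2}\left(44\sqrt{k/n}\right)^j=O(k/n).\qedhere
\]
\end{proof}

Forests are bipartite, so Lemmas~\ref{lem:tau}, \ref{lem:konig} and~\ref{lem:forest} prove \eqref{eq:rate}.

\section{The negative part of Theorem~\ref{thm:star}}\label{sec:not-star}

Suppose that $k\ge\varepsilon n$ for a constant $0<\varepsilon\le1/2$.

\begin{lem}\label{lem:triangle}
With probability $\Omega(1)$, some triangle of $\Gall(\varepsilon)$ is a component of $\Gall(10)$.
\end{lem}
\begin{proof}
Let $Z$ be the number of such triangles. Then
\[
\E Z=\binom n3(1-e^{-\varepsilon/n})^3e^{-30(n-3)/n}=\Theta(1).
\]
Distinct components are disjoint, and two disjoint triples have nine pairs between them. So $\E Z^2\le\E Z+e^{90/n}(\E Z)^2=O(1)$, and $\Pr(Z>0)\ge(\E Z)^2/\E Z^2=\Omega(1)$.
\end{proof}

The number of edges of $\Gall(\varepsilon)$ is binomial with mean at most $\varepsilon n/2$, so a.a.s.\ it is less than $k-1$ and $\tau>\varepsilon$. Also, a.a.s.\ $\Gall(10)$ has no independent set of size $\lceil n/2\rceil$, since the expected number of these is at most $2^ne^{-(5/4-o(1))n}$. With probability $\Omega(1)$, both of these events occur together with the event of Lemma~\ref{lem:triangle}. We check that then $\Gfin\not\cong\Gs$.

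If $\tau>10$, then $\Gfin\supseteq\Gall(10)$, so $\Gfin$ has no independent set of size $\lceil n/2\rceil$, whereas $\Gs$ has one. If $\tau\le10$, then $G(\tau)$ has a triangle as a component, and a $(k-2)$-matching outside this triangle. Every vertex cover of $\Gfin\supseteq G(\tau)$ then has at least $2+(k-2)=k$ vertices, whereas $\Gs$ is covered by $k-1$ vertices.

\section{Proof of Theorem~\ref{thm:clique}}\label{sec:clique}

Write $f=n-2k$, so that $\Gc$ has $f+1$ isolated vertices. Both halves of the proof use the following standard estimate.

\begin{lem}\label{lem:isolated}
If $t\ge0$ and $ne^{-t}\to\infty$, then a.a.s.\ $\Gall(t)$ has $(1+o(1))ne^{-t}$ isolated vertices.
\end{lem}
\begin{proof}
The number of isolated vertices has mean $\mu=ne^{-t(n-1)/n}=(1+o(1))ne^{-t}$ and variance at most $\mu+(e^{t/n}-1)\mu^2=o(\mu^2)$. Apply Chebyshev's inequality.
\end{proof}

\subsection{Sandwiching: the positive part}\label{sec:sandwich}

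We begin with a matching criterion of a familiar kind.

\begin{lem}\label{lem:tutte}
Let $r>0$, and let $\Gamma$ be a graph with the following properties.
\begin{enumerate}
\item[(a)] Any two disjoint sets of at least $r$ vertices each are joined by an edge.
\item[(b)] Every set $X$ of at most $3r$ vertices has $|N_\Gamma(X)|\ge|X|$.
\end{enumerate}
Then $\Gamma$ has a matching that misses at most one vertex.
\end{lem}
\begin{proof}
Otherwise, $\Gamma-S$ has at least $|S|+2$ components for some $S$. Let $L$ be a largest component and let $X$ be the union of the others. Then $|X|>|S|\ge|N_\Gamma(X)|$, so $|X|>3r$ by (b). There is no edge between $X$ and $L$, so $|L|<r$ by (a). Thus all the components have fewer than $r$ vertices, and some of those in $X$ have a union $X'$ with $r\le|X'|<2r$. Now $X'$ and $X\setminus X'$ violate (a).
\end{proof}

Suppose that $f=o(\sqrt n/\log n)$. Choose $a=a(n)$ with $a=\omega(f+1)$ and $a=o(\sqrt n/\log n)$, and set
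\[
t_0=\log(n/a),\qquad t_1=2\log n,\qquad t_2=6\log n.
\]
The following lemma is proved in Section~\ref{sec:trees}.

\begin{lem}\label{lem:sandwich}
A.a.s., for every graph $\Gamma$ with $\Gall(t_0)\subseteq\Gamma\subseteq\Gall(t_2)$, the graph obtained from $\Gamma$ by deleting its isolated vertices satisfies (a) and (b) with $r=n/30$.
\end{lem}

By Lemma~\ref{lem:isolated}, a.a.s.\ $\Gall(t_0)$ has $(1+o(1))a\ge f+1$ isolated vertices. Then it has no $k$-matching, so $G(t_0)=\Gall(t_0)$ and Lemma~\ref{lem:sandwich} applies to $\Gamma=G(t_2)$. If $G(t_2)$ had $2k$ or more non-isolated vertices, Lemma~\ref{lem:tutte} would give it a $k$-matching. Therefore, a.a.s.,
\begin{equation}\label{eq:support}
\text{$G(t_2)$ has at most $2k-1$ non-isolated vertices.}
\end{equation}

It remains to show that no new vertex is ever added to these. Let $U\ne V$ be the set of non-isolated vertices of $G(t_1)$. A.a.s.\ $\Gall(t_1)$ is connected, in which case $U$ is nonempty and some $e\in\Gall(t_1)$ joins $U$ to $V\setminus U$. By \eqref{eq:accept} the graph $G(t_1)+e$ has a $k$-matching, so $|U|\ge2k-1$. Together with \eqref{eq:support}, this shows that a.a.s.\ $|U|=2k-1$ and every edge of $G(t_2)$ lies inside $U$. By \eqref{eq:accept} again, $G(t_2)$ then contains the graph $R$ of all pairs inside $U$ that are offered during $(t_1,t_2]$.

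We claim that a.a.s.
\begin{equation}\label{eq:strict}
|N_R(X)|>|X|\quad\text{for all $X\subseteq U$ with $1\le|X|\le n/10$.}
\end{equation}
To see this, condition only on a history up to time $t_1$ for which $|U|=2k-1=(1-o(1))n$. If \eqref{eq:strict} fails, there are disjoint $X,Y\subseteq U$ of the same size $x$, with $1\le x\le n/10$, such that $R$ contains no pair between $X$ and $U\setminus(X\cup Y)$. There are at least $3xn/4$ such pairs and $t_2-t_1=4\log n$, so the probability of failure is at most $\sum_{x\ge1}n^{2x}n^{-3x}=o(1)$.

Assume that all of the above a.a.s.\ events hold. For each $v\in U$, the subgraph of $G(t_2)$ induced on $U\setminus\{v\}$ satisfies (a) with $r=n/30$ by Lemma~\ref{lem:sandwich}, and it satisfies (b) by \eqref{eq:strict}. It has $2k-2$ vertices, so by Lemma~\ref{lem:tutte} it has a $(k-1)$-matching. A pair that does not lie inside $U$ is disjoint from one of these matchings, and hence can never be accepted. Since $\Gfin$ is saturated, it is the clique on $U$ together with isolated vertices.

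\subsection{Lasting cherries: the negative part}

Suppose that $f=\omega(\sqrt n/\log n)$. By passing to subsequences, we may assume that either $k=o(n)$ or $k\ge\varepsilon n$ for a constant $\varepsilon>0$. In the first case Theorem~\ref{thm:star} settles the matter, because $\Gs$ has no isolated vertex. In the second case $\log(n/f)\ge2\varepsilon$, and we put
\[
s_1=\tfrac12\log(n/f),\qquad s_2=\log(n/f)+1.
\]
Call a path with two edges a \emph{lasting cherry} if it is contained in $\Gall(s_1)$ and its two ends, which we call its \emph{leaves}, have degree one in $\Gall(s_2)$.

\begin{lem}\label{lem:cherries}
A.a.s.\ there are at least two lasting cherries.
\end{lem}
\begin{proof}
Let $Z$ count the lasting cherries, and let $p=1-e^{-s_1/n}=(1+o(1))s_1/n$ and $q=e^{-s_2}=f/(en)$. A given path is a lasting cherry with probability $p^2e^{-s_2(2n-5)/n}=(1+o(1))p^2q^2$. So
\[
\mu:=\E Z=(1+o(1))\frac{n^3p^2q^2}{2}=\Theta\left(\frac{f^2\log^2(n/f)}{n}\right).
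\]
This tends to infinity: use $\log(n/f)\ge(\log n)/3$ when $f\le n^{2/3}$, and $\log(n/f)\ge2\varepsilon$ otherwise.

A leaf of one lasting cherry cannot be the centre of another. So two distinct lasting cherries either have four distinct leaves, or they share one leaf and their centre. Given paths of these two types are both lasting cherries with probability $(1+o(1))p^4q^4$ and $(1+o(1))p^3q^3$, respectively. Since $npq\le s_1e^{-s_2}\le1$, we get
\[
\E[Z(Z-1)]\le(1+o(1))\mu^2+O(n^4p^3q^3)=(1+o(1))\mu^2+O(\mu).
\]
Thus $\Var Z=o(\mu^2)$, and Chebyshev's inequality applies.
\end{proof}

We have $ne^{-s_1}\ge e^{\varepsilon}f$ and $ne^{-s_2}=f/e\to\infty$. By Lemma~\ref{lem:isolated}, a.a.s.\ $\Gall(s_1)$ has more than $f+2$ isolated vertices and $\Gall(s_2)$ has fewer than $f+1$. Assume this, fix two lasting cherries, and suppose that $\Gfin\cong\Gc$.

The graph $G(\tau)=\Gall(\tau)$ has a $(k-1)$-matching and at most $2k-1$ non-isolated vertices. So it has $f+1$ or $f+2$ isolated vertices, which forces $s_1<\tau<s_2$. Both cherries are therefore present in $G(\tau)$, and their leaves have degree one there. They have either four leaves and at most two centres, or three leaves and one centre. In both cases the $(k-1)$-matching misses at least two of the leaves. Hence $G(\tau)$ has at least $2k$ non-isolated vertices, a contradiction.

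\subsection{Proof of Lemma~\ref{lem:sandwich}}\label{sec:trees}

Note that $\frac12\log n\le t_0\le\log n$. Property (a) fails in $\Gall(t_0)$ with probability at most $3^ne^{-t_0n/900}=o(1)$, and it is preserved by adding edges and by deleting vertices.

Now suppose that (b) fails for some $\Gamma$ in the sandwich. Then $\Gamma$ has a set $X_0$ of non-isolated vertices with $|N_\Gamma(X_0)|<|X_0|\le n/10$. More than half of the vertices of the induced subgraph $\Gamma[X_0\cup N_\Gamma(X_0)]$ lie in $X_0$, so the same is true for one of its components. Let $Y$ be the vertex set of that component, let $X=X_0\cap Y$, and write $x=|X|$ and $y=|Y|$. All neighbours of vertices of $X$ lie in $Y$, so $y\ge2$ and hence $x\ge2$. We have found sets $X\subseteq Y$ with the following properties, none of which mentions $\Gamma$:
\begin{itemize}
\item $2\le x\le n/10$ and $x\le y<2x$;
\item $\Gall(t_2)$ contains a tree with vertex set $Y$;
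\item $\Gall(t_0)$ has no edge between $X$ and $V\setminus Y$.
\end{itemize}
The last two conditions concern disjoint sets of pairs. By Cayley's formula, the expected number of such $(X,Y)$ with given sizes $x$ and $y$ is at most
\begin{equation}\label{eq:trees}
\binom ny\binom yx y^{y-2}\left(\frac{t_2}{n}\right)^{y-1}e^{-t_0x(n-y)/n}\le n\,(2e)^y\,t_2^{\,y-1}\,e^{-t_0x(1-y/n)}.
\end{equation}
For $x=2$ we have $y\in\{2,3\}$, and \eqref{eq:trees} is
\[
O\left(nt_2^2e^{-2t_0}\right)=O\left(a^2\log^2n/n\right)=o(1).
\]
For $x\ge3$ we use $y/n\le1/5$ and $e^{-t_0}\le n^{-1/2}$ to bound \eqref{eq:trees} by $n(2et_2)^{2x}n^{-2x/5}\le n^{1-0.35x}$. There are $x$ possible values of $y$, and $\sum_{x\ge3}xn^{1-0.35x}=o(1)$. So a.a.s.\ no such sets $X$ and $Y$ exist. \qed

\section{Concluding remarks}

The proofs show directly where the two thresholds come from. For small $k$, the process can miss $\Gs$ only if $\tau>1$ or the early pairs contain an odd cycle, and this gives the error bound $O(k/n)$ in \eqref{eq:rate}. For large $k$, the threshold $\sqrt n/\log n$ comes from the single term $x=2$, $y=3$ of \eqref{eq:trees}. This term includes the cherries, which are also the obstruction on the other side of the threshold.

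We have not treated the intermediate range of $k$, for which \cite[Propositions~3 and~4]{KKLS} give partial information. Lemma~\ref{lem:konig} is deterministic and does not use the assumption that $k$ is small. It would be interesting to know whether a version of it that allows a few odd cycles can describe $\Gfin$ when $k$ is a small constant multiple of $n$.

\end{document}
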